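\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{Remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\End{\operatorname{End}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
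\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\title[Calabi-Yau manifolds with real multiplication]{Families of Calabi-Yau manifolds with real multiplication and arithmetic monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real cyclotomic field $E_0$ is the generic endomorphism algebra of the transcendental cohomology of a family of Calabi-Yau manifolds. For odd conductor the monodromy group is an arithmetic subgroup of a symplectic group over $E_0$. The examples include a $50$-dimensional family of smooth quintic threefolds with real multiplication by $\bQ(\sqrt5)$, and Calabi-Yau threefolds with real multiplication by a field of degree $21$.
\end{abstract}

\maketitle

\section*{Introduction}
A basic question about variations of Hodge structure (VHS) of Calabi-Yau (CY) type is which of them come from families of Calabi-Yau manifolds. A first invariant of an irreducible $\bQ$-VHS of CY type is its generic endomorphism algebra, which is a totally real field or a CM field. CM fields are easily produced from automorphisms. Here we are concerned with totally real fields $E_0\neq\bQ$, that is, with \textit{real multiplication}. Such a field contains no roots of unity other than $\pm1$, so it is never generated by automorphisms.

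Friedman and Laza \cite{FL}, \cite{FL2} construct abstract Hermitian VHS of CY $3$-fold type with real multiplication, and Zhang \cite{Zha} finds those of type $A$ in the cohomology of abelian varieties. On the side of CY manifolds less is known. Real multiplication occurs on individual CY threefolds in connection with Hilbert modular forms (\cite{CS}, \cite{CSvS}). Families of K3 surfaces with real multiplication are constructed in \cite{vG} and \cite{vGS}, and when they carry a suitable involution they can be fed into the construction of Borcea \cite{Bor} and Voisin \cite{Voi}. The variations obtained in this way are pulled back from Shimura varieties, and the field has degree at most $7$. We know of no earlier family of CY threefolds with real multiplication which is not of Hermitian origin.

One is thus led to ask whether there are families of CY manifolds for which real multiplication is the \emph{only} constraint on the Hodge structure and on the monodromy. We show that there are, even among quintic threefolds. By the \textit{transcendental VHS} of a family of CY $n$-folds we mean the smallest $\bQ$-sub-VHS of the middle cohomology which contains $H^{n,0}$.

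\begin{mainthm}
Let $d\geq5$ be an integer, let $\zeta=e^{2\pi i/d}$, and set $E_0=\bQ(\zeta+\zeta^{-1})$.
\begin{itemize}
\item[(a)] There exists a family of smooth CY hypersurfaces of degree $d$ in $\bP^{d-1}$, with $\binom{2d-2}{d}-(d-1)^2+\binom d2$ moduli, whose transcendental VHS $T$ has generic endomorphism algebra $E_0$. The family is dense in an irreducible component of the locus where this real multiplication persists. If $d$ is prime, then $T$ is the whole middle cohomology.
\item[(b)] If $d$ is odd, the monodromy group of $T$ is an arithmetic subgroup of the symplectic group $\Sp_{E_0}(T)$, and the generic Hodge group is $\Res_{E_0/\bQ}\Sp_{E_0}(T)$.
\item[(c)] For $d\in\{5,7,9,11,13,15,19,21,25,43\}$ there exists a family of smooth projective CY threefolds whose transcendental VHS has generic endomorphism algebra $E_0$ and satisfies the conclusions of {\rm(b)}.
\end{itemize}
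\end{mainthm}

For $d=5$ the hypersurfaces are the quintics
$$z^5-5q(x)z^3+5q(x)^2z=f(x),$$
where $q$ and $f$ are forms of degrees $2$ and $5$ in $x_0,\dots,x_3$. They have $50$ moduli, which is the largest number possible for quintics with real multiplication (Corollary \ref{quintic}). Their monodromy group is commensurable with $\Sp_{102}(\bZ[\frac{1+\sqrt5}{2}])$. Part (b) is an analogue over $E_0$ of Beauville's theorem \cite{Bea} on the universal family of hypersurfaces.

The idea of obtaining real multiplication by deforming $z^d$ to a Dickson polynomial is not new. It is used for curves by Tautz, Top and Verberkmoes \cite{TTV}, and for K3 surfaces by van Geemen and Sch\"utt \cite{vGS}. Our proof of arithmeticity follows the strategy of Singh and Venkataramana \cite{SV}, who exhibit unipotent subgroups in groups generated by transvections over $\bZ$.

\begin{Remark}
The theorem does not determine all totally real fields which occur. We have no example with large monodromy for a non-abelian field, nor for an arbitrary subfield of a real cyclotomic field. Nor does it realize the Hermitian variations of \cite{Zha} by CY manifolds; this is impossible, see Remark \ref{hermitian}.
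\end{Remark}

In Section \ref{Pre} we recall some facts on real multiplication and prove a criterion for arithmeticity. The families are constructed in Section \ref{Fam}, where we also prove Part (a) of the Main Theorem. Parts (b) and (c) are proved in Section \ref{Mon}. The main point there is that a single degeneration, with a singularity of type $z^d+x^4$, produces a group of transvections of rank $[E_0:\bQ]$.

\section{Preliminaries}\label{Pre}
In this section we collect what is needed from Hodge theory and from the theory of arithmetic groups.

Let $H$ be a polarized $\bQ$-VHS with an invariant lattice over a smooth connected quasi-projective variety, and let $\Gamma$ be its monodromy group. We use the same letter for a local system and for its fiber at a base point. The following facts are due to Deligne \cite{Del} and Schmid \cite{Sch}; for the last one see \cite{And}.
\begin{itemize}
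\item[(H1)] The representation of $\Gamma$ on $H$ is semisimple.
\item[(H2)] The algebra $\End_\Gamma(H)$ is a constant sub-Hodge structure of $\End(H)$.
\item[(H3)] The Hodge tensors at a very general point stay Hodge under parallel transport. The identity component of the Zariski closure of $\Gamma$ is a normal subgroup of the Hodge group at such a point.
\end{itemize}

Suppose that a totally real field $E_0$ acts on $H$ by endomorphisms of VHS which are self-adjoint for the polarization $Q$. Then $Q=\Tr_{E_0/\bQ}\circ\,\psi$ for a unique $E_0$-bilinear form $\psi$, and $\Gamma$ preserves $\psi$. Two $E_0$-subspaces are orthogonal for $Q$ if and only if they are orthogonal for $\psi$. By (H1), $H$ is a semisimple $E_0[\Gamma]$-module. Its isotypic components are sub-VHS. Indeed, they are cut out by the central idempotents of $\End_{E_0[\Gamma]}(H)$. By (H2) the Deligne torus acts on this algebra, and being connected it fixes these finitely many idempotents.

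Now let $(T,\psi)$ be a symplectic vector space over $E_0$. For $e\in T$ and $a\in E_0$ we write
$$t(e,a):x\longmapsto x+a\,\psi(x,e)\,e$$
for the corresponding transvection. Given a subgroup $\Gamma\subseteq\Sp_{E_0}(T)$, we call the line $E_0e$ \textit{full} if the additive group $\{a\in E_0\mid t(e,a)\in\Gamma\}$ spans $E_0$ over $\bQ$. Equivalently, this group contains a non-zero ideal of the ring of integers $\mathcal O$ of $E_0$.

\begin{proposition}\label{criterion}
Let $E_0\neq\bQ$ be totally real and $\dim_{E_0}T\geq4$. Let $\Gamma\subseteq\Sp_{E_0}(T)$ be a subgroup preserving a lattice. Suppose that every subgroup of finite index in $\Gamma$ acts irreducibly on the $E_0$-vector space $T$, and that there is a full line. Then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
We use three known results.
\begin{itemize}
\item[(1)] If $\mathcal O$ has infinitely many units, the upper and lower unipotent matrices with entries in a non-zero ideal generate a subgroup of finite index in $\SL_2(\mathcal O)$ (\cite{Vas}, \cite{Lie}).
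\item[(2)] Over a field with more than two elements, an irreducible linear group generated by complete one-parameter groups of transvections is a special linear or a symplectic group (\cite{McL}).
\item[(3)] For $g\geq2$, the root elements with parameters in a non-zero ideal generate a subgroup of finite index in $\Sp_{2g}(\mathcal O)$ (\cite{Tits}).
\end{itemize}

Let $\calP$ be the set of full lines. It is non-empty and $\Gamma$-stable, so it spans $T$. Join two lines of $\calP$ by an edge if they are not orthogonal. The spans of the connected components of this graph are mutually orthogonal and add up to $T$. Hence they form a direct sum decomposition of $T$, whose summands are permuted by $\Gamma$. By the irreducibility assumption there is only one summand, so the graph is connected.

Let $\ell,\ell'\in\calP$ be non-orthogonal. Since $E_0\neq\bQ$, we can apply (1). It shows that $\Gamma$ contains an arithmetic subgroup of $\SL(\ell\oplus\ell')$ acting trivially on $(\ell\oplus\ell')^\perp$. It follows that every line in $\ell\oplus\ell'$ is full.

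Consequently $\calP$ is stable under the group $G$ generated by all $t(e,a)$ with $E_0e\in\calP$ and $a\in E_0$. A $G$-stable subspace contains every line of $\calP$ to which it is not orthogonal. As the graph is connected, $G$ is irreducible. By (2), $G$ is transitive on lines, and so all lines are full.

The long root elements of the symplectic group are transvections. The short root elements have the form $t(e+e',a)\,t(e,-a)\,t(e',-a)$ with $\psi(e,e')=0$. Thus $\Gamma$ contains all root elements with parameters in some non-zero ideal, and we conclude by (3).
\end{proof}

\section{Families of Dickson hypersurfaces}\label{Fam}
We first recall the Dickson polynomial $D_d(z,q)\in\bZ[z,q]$. It is defined by
$$D_d(u+v,uv)=u^d+v^d,$$
and it has the form $D_d(z,q)=z^d-dqz^{d-2}+O(q^2)$. In order to treat Parts (a) and (c) together, we work in a weighted projective space.

\begin{definition}\label{datum}
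A \textit{datum} consists of integers $n\geq3$, $d\geq5$ and $k_0,\dots,k_n\geq2$ such that $k_1\geq4$, the integers $d,k_1,\dots,k_n$ divide $N:=k_0$, and
$$\frac1{k_0}+\dots+\frac1{k_n}+\frac1d=1.$$
Give the variables $x_0,\dots,x_n,z$ the weights $w_i=N/k_i$ and $w=N/d$. For weighted forms $f(x)$ and $q(x)$ of degrees $N$ and $2w$, the \textit{Dickson hypersurface} $X_{f,q}\subseteq\bP(w_0,\dots,w_n,w)$ is defined by
$$D_d(z,q(x))=f(x).$$
The datum is \textit{standard} if $n=d-2$ and all $k_i$ are equal to $d$.
\end{definition}

Let $B$ be the open set of pairs $(f,q)$ for which $X_{f,q}$ is quasi-smooth, and let $\pi:\calX\to B$ be the corresponding family. The set $B$ is connected and contains the \textit{Fermat point} $(\sum x_i^{k_i},0)$. For a standard datum the fibers are smooth hypersurfaces of degree $d$ in $\bP^{d-1}$. In general they have quotient singularities. In either case the primitive part $H$ of $R^n\pi_*\bQ$ is a VHS polarized by the cup product $Q$, and
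\begin{equation}\label{jac}
H^{n-k,k}\cong R_{kN},
\end{equation}
where $R$ is the Jacobian ring of the equation (\cite{Gri}, \cite{Ste}). In particular $H^{n,0}$ is spanned by a single form $\Omega$.

We now construct the real multiplication. Put $c=\zeta+\zeta^{-1}$. Given a point $(x,z)\in X_{f,q}$, write $z=u+v$ and $q(x)=uv$. The two roots of
\begin{equation}\label{corr}
y^2-czy+z^2+(c^2-4)q(x)=0
\end{equation}
are $y_1=\zeta u+\zeta^{-1}v$ and $y_2=\zeta^{-1}u+\zeta v$. They satisfy $D_d(y_i,q(x))=u^d+v^d=f(x)$. Hence $(x,z)\mapsto\{(x,y_1),(x,y_2)\}$ is a morphism $\phi:X_{f,q}\to\Sym^2X_{f,q}$, which depends algebraically on $(f,q)$. We set
$$\tau(\alpha)=\phi^*(\alpha\otimes1+1\otimes\alpha).$$
This is an endomorphism of the VHS $R^n\pi_*\bQ$, induced by an algebraic correspondence.

\begin{lemma}\label{rm}
The endomorphism $\tau$ preserves $H$ and is self-adjoint. There is a decomposition of real VHS
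$$H_\bR=\bigoplus_{1\leq j\leq d/2}V_j,\qquad V_j=\ker(\tau-\zeta^j-\zeta^{-j}).$$
At the Fermat point, \eqref{jac} identifies $V_j^{n-k,k}$ with the span of the monomials $x^az^b\in R_{kN}$ with $b+1\equiv\pm j\pmod d$. In particular $H^{n,0}=V_1^{n,0}$.
\end{lemma}

\begin{proof}
Since $\tau$ is flat and $B$ is connected, it is enough to work at the Fermat point. There $q=0$, so the roots of \eqref{corr} are $\zeta^{\pm1}z$. Thus $\tau=g^*+(g^*)^{-1}$, where $g$ is the automorphism $z\mapsto\zeta z$. The ring $R$ has a basis of monomials $x^az^b$ with $0\leq a_i\leq k_i-2$ and $0\leq b\leq d-2$. The automorphism $g$ acts on the residue attached to $x^az^b$ by $\zeta^{b+1}$. All the assertions follow.
\end{proof}

Let $H_d\subseteq H$ be the $\bQ$-sub-VHS annihilated by the minimal polynomial of $c$, evaluated at $\tau$. Its real form is the sum of the $V_j$ with $j$ prime to $d$. The field $E_0$ acts on $H_d$, with $c$ acting as $\tau$. If $d$ is prime, then $H_d=H$.

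\begin{lemma}\label{generate}
Assume that the datum is standard.
\begin{itemize}
\item[(1)] On a dense open subset of $B$, the derivatives of $\Omega$ modulo $F^n$ span $V_1^{n-1,1}$.
\item[(2)] On the universal cover of $B$, every flat subbundle of $H_\bC$ which contains $F^n$ contains $V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R'=\bC[x_0,\dots,x_n]/(x_0^{d-1},\dots,x_n^{d-1})$. By Lemma \ref{rm}, at the Fermat point
\begin{equation}\label{V1}
V_1^{n-k,k}\cong R'_{kd}\oplus z^{d-2}R'_{(k-1)d+2}.
\end{equation}
Under \eqref{jac}, the derivative in a direction $(\dot f,\dot q)$ acts on the graded pieces of the Hodge filtration as multiplication by the derivative of the equation, up to non-zero constants (\cite{Gri}). At the Fermat point this derivative is $-\dot f-d\,\dot q\,z^{d-2}$. These elements fill out $V_1^{n-1,1}$. Since $V_1$ is flat, the derivatives of $\Omega$ lie in $V_1$ at every point of $B$, and (1) follows by semicontinuity.

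The ring $R'$ is generated in degree one. Hence $R'_{kd}=(R'_d)^k$ and $R'_{(k-1)d+2}=R'_2\cdot(R'_d)^{k-1}$ for $k\geq1$. By \eqref{V1}, the iterated derivatives of $\Omega$ at the Fermat point span every graded piece of $V_1\otimes\bC$. So they span $V_1\otimes\bC$, which proves (2).
\end{proof}

\begin{proof}[Proof of Part (a) of the Main Theorem]
We take the standard datum. Let $T$ be the smallest sub-Hodge structure containing $\Omega$ at a very general point. Then $T\subseteq H_d$. By (H3), $T$ extends to a sub-VHS on the universal cover of $B$, so $T_\bR\supseteq V_1$ by Lemma \ref{generate}. As $T$ is rational, it also contains the Galois conjugates of $V_1$. Hence $T=H_d$.

The Hodge structure $T$ is simple, so the action on $\Omega$ embeds its endomorphism algebra $F$ into $\bC$. Thus $F$ is a field, and it contains $E_0$. Let $W\subseteq T_\bC$ be the eigenspace of $F$ which contains $\Omega$. It is contained in $V_1\otimes\bC$ because $\tau\in F$. It contains $V_1\otimes\bC$ by (H3) and Lemma \ref{generate}. Therefore
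$$\frac{\dim T}{[F:\bQ]}=\dim W=\dim V_1=\frac{\dim T}{[E_0:\bQ]},$$
and $F=E_0$.

For a CY manifold the Kodaira-Spencer class of a deformation is identified with the derivative of $\Omega$ in $H^{n-1,1}$. By Lemma \ref{generate} and \eqref{V1}, the number of moduli of the family is
$$\dim V_1^{n-1,1}=\dim R'_d+\dim R'_2=\binom{2d-2}{d}-(d-1)^2+\binom d2.$$
Finally, consider an irreducible subvariety of the moduli space which contains the image of $B$ and along which $\tau$ stays Hodge. On it $\Omega$ stays in the flat subbundle $V_1\otimes\bC$, so its dimension is at most $\dim V_1^{n-1,1}$. Hence the image of $B$ is dense in it.
\end{proof}

\begin{example}\label{threefolds}
The following are data with $n=3$.
$$\begin{array}{c|cccccccccc}
d&5&7&9&11&13&15&19&21&25&43\\ \hline
k_0&5&14&72&110&156&30&342&420&600&1806\\
k_1&5&7&8&5&4&15&9&5&8&7\\
k_2&5&7&4&5&3&3&3&4&3&3\\
k_3&5&2&2&2&3&2&2&2&2&2
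\end{array}$$
\end{example}

\section{The monodromy group}\label{Mon}
In this section we finish the proof of the Main Theorem. We fix a datum, not necessarily standard, in which $n$ and $d=2m+1$ are odd. Thus $H=R^n\pi_*\bQ$ and $Q$ is alternating. We identify $H$ with homology by Poincar\'e duality, and we let $\Gamma$ be the monodromy group of $H$.

The plan is to verify the hypotheses of Proposition \ref{criterion}. We find four elements of $\Gamma$ in Lemma \ref{local}, deduce the irreducibility in Lemma \ref{irred}, and construct a full line in Lemma \ref{full}.

\begin{lemma}\label{local}
For a suitable base point there are linearly independent classes $\delta_{i,k}\in H$, with $1\leq i\leq4$ and $1\leq k\leq m$, and a sign $\epsilon$, with the following properties.
\begin{itemize}
\item[(1)] $Q(\Omega,\delta_{i,k})\neq0$.
\item[(2)] Put $N_i(x)=\epsilon\sum_kQ(x,\delta_{i,k})\delta_{i,k}$. Then $\gamma_i=1+N_i$ belongs to $\Gamma$.
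\item[(3)] The matrices $Q_{ij}=(Q(\delta_{i,k},\delta_{j,l}))_{k,l}$ satisfy
$$Q_{ii}=Q_{12}=0,\qquad Q_{13}=Q_{23}=\pm I,\qquad Q_{14}=Q_{24},\qquad Q_{34}=\pm C,$$
where $CC^t$ has the $m$ distinct eigenvalues $2+\zeta^k+\zeta^{-k}$, $1\leq k\leq m$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $w_0=1$, so that $x_0\neq0$ is an affine space. Let $f_0$ be a general linear combination of the monomials
$$x_0^{N-4w_1}x_1^4,\qquad x_0^{N-2w_i}x_i^2\ \ (2\leq i\leq n),\qquad x_i^{k_i}\ \ (1\leq i\leq n).$$
Their only common zeros are given by $x_1=\dots=x_n=0$. By Bertini's theorem $X_{f_0,0}$ is quasi-smooth away from the origin of the chart $x_0=1$. At the origin $f_0$ has a singularity of type $A_3$. Consider the small deformations
$$q=\eta x_0^{2w},\qquad f=f_0+ax_0^{N-2w_1}x_1^2+bx_0^{N-w_1}x_1+sx_0^N.$$
Outside a Milnor ball at the origin this family is topologically trivial. In the chart it is given by
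\begin{equation}\label{TS}
D_d(z,\eta)-\varphi_{a,b}(x_1,\dots,x_n)=s,
\end{equation}
where $\varphi_{a,b}$ is a versal deformation of the $A_3$ singularity, up to the constant term. We fix general small $a,b$ and a much smaller $\eta>0$, and let $s$ vary.

The function $-\varphi_{a,b}$ has a distinguished basis of vanishing cycles $\alpha_1,\alpha_2,\alpha_3$ whose diagram is a chain with middle vertex $\alpha_3$. The function $D_d(z,\eta)$ is a rescaled Chebyshev polynomial. It has $m$ maxima with a common critical value and $m$ minima with a common critical value, and these alternate on the real line. Let $\beta_k^+$ and $\beta_k^-$ ($1\leq k\leq m$) be the cycles vanishing at the first and at the second of these critical values. They are the alternate vertices of a chain $A_{d-1}$. Let $C$ be the adjacency matrix between the two sets of vertices. The adjacency matrix of the chain has eigenvalues $2\cos(k\pi/d)$, so $CC^t$ has the eigenvalues stated in (3). With suitable orientations the two Seifert matrices are, up to sign,
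$$S_\alpha=\begin{pmatrix}1&0&-1\\0&1&-1\\0&0&1\end{pmatrix},\qquad S_\beta=\begin{pmatrix}I&-C\\0&I\end{pmatrix}.$$

We apply the theorems of Sebastiani-Thom and Gabrielov (\cite{AGV}, Section 2.7) to the sum \eqref{TS}. The cycles $\alpha_i\otimes\beta_k^\pm$ form a distinguished basis of its Milnor lattice, and the intersection form is $\pm(S-S^t)$ with $S=S_\alpha\otimes S_\beta$. For fixed $i$ and a fixed sign, the $m$ cycles $\alpha_i\otimes\beta_k^\pm$ vanish along a common path, at the $m$ nodes of one singular fiber. The monodromy around that fiber is the product of their Picard-Lefschetz transformations.

The monodromy of the singularity $z^d-f_0$ has eigenvalues $\zeta^j(\sqrt{-1})^l$ with $0<j<d$ and $0<l<4$. None of them is $1$, because $d$ is odd. So the intersection form on the Milnor lattice is non-degenerate, and the lattice injects into $H$. We set
$$\delta_{1,k}=\alpha_1\otimes\beta_k^+,\quad \delta_{2,k}=\alpha_2\otimes\beta_k^+,\quad \delta_{3,k}=\alpha_3\otimes\beta_k^+,\quad \delta_{4,k}=\alpha_3\otimes\beta_k^-.$$
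Now (2) is the Picard-Lefschetz formula, and (3) is read off from $S-S^t$.

In the chart, $\Omega$ is the Gelfand-Leray form of $dx_1\wedge\dots\wedge dx_n\wedge dz$. Its integral over a cycle vanishing at a node with critical value $s_0$ is asymptotic to a non-zero multiple of $(s-s_0)^{(n-1)/2}$. Hence (1) holds for general $s$.
\end{proof}

Let $\widetilde L_i$ be the span of $\delta_{i,1},\dots,\delta_{i,m}$. It is the image of $N_i$, and so it is stable under $\tau$. Part (3) of the lemma gives
\begin{equation}\label{relations}
N_3N_1=N_3N_2=-1,\qquad N_3N_4=-CC^t\qquad\text{on }\widetilde L_3.
\end{equation}
Put $L_i=\widetilde L_i\cap H_d$. This is the image of $N_i$ on $H_d$.

\begin{lemma}\label{lines}
Each $L_i$ is an $E_0$-line. The operator $-N_3N_4$ acts on $L_3$ as multiplication by an element $\lambda\in E_0$ with $\bQ(\lambda)=E_0$.
\end{lemma}

\begin{proof}
Since $CC^t$ has simple spectrum, $\widetilde L_3$ is free of rank one over
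$$\bQ[CC^t]\cong\prod_{r\mid d,\ r>1}\bQ\bigl(\cos\tfrac{2\pi}{r}\bigr).$$
By \eqref{relations}, $\tau$ commutes with $CC^t$, so it acts on $\widetilde L_3$ as an element of this algebra. Thus $L_3$ is a sum of some of the factors, and each of these contains a copy of $E_0$. As $d$ is odd, only the factor with $r=d$ has large enough degree. Moreover $L_3\neq0$ by Lemma \ref{local} (1), since $\Omega\in H_d\otimes\bC$. This proves the assertions about $L_3$.

By Lemma \ref{local} (3), $N_3$ maps each of $\widetilde L_1$, $\widetilde L_2$, $\widetilde L_4$ isomorphically onto $\widetilde L_3$. It commutes with $\tau$, so $L_1$, $L_2$, $L_4$ are $E_0$-lines as well.
\end{proof}

In particular, $\gamma_i$ acts on $H_d$ as a transvection along $L_i$.

\begin{lemma}\label{irred}
There is an $E_0$-stable sub-VHS $T\subseteq H_d$ containing $F^n$ and $L_1,\dots,L_4$, on which every subgroup of finite index in $\Gamma$ acts irreducibly over $E_0$.
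\end{lemma}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be a normal subgroup of finite index, and decompose $H_d$ into irreducible $E_0[\Gamma']$-modules. Some power $\gamma_3^r$ with $r>0$ lies in $\Gamma'$, and $\gamma_3^r-1$ has rank one on $H_d$ over $E_0$. So it is non-zero on exactly one summand $T$. This summand contains $L_3$ and is an isotypic component. By Section \ref{Pre}, it is a sub-VHS on the corresponding finite cover of $B$.

By Lemma \ref{local} (1), $T$ is not orthogonal to $\Omega$. Since $h^{n,0}=1$, we get $F^n\subseteq T_\bC$. For $\gamma\in\Gamma$, the pullback $\gamma T$ of $T$ by a deck transformation is again irreducible under $\Gamma'$ and contains $F^n$. So it meets $T$, and hence equals $T$. Thus $T$ is the $E_0[\Gamma]$-module generated by $L_3$, and it does not depend on $\Gamma'$. Finally, $L_i=N_i(L_3)\subseteq T$ for $i=1,2,4$.
\end{proof}

From now on we replace $\Gamma$ by its image in $\Sp_{E_0}(T)$.

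\begin{lemma}\label{full}
There is a full line in $T$.
\end{lemma}

\begin{proof}
Choose generators $e_i$ of $L_i$ with $\psi(e_1,e_3)=\psi(e_2,e_3)=1$, and write $\gamma_i=t(e_i,c_i)$. The first relation in \eqref{relations} says that $c_1c_3=c_2c_3=1$. Let $e=e_1-e_2$. This vector is non-zero and lies in $(\widetilde L_1\oplus\widetilde L_2)\cap\widetilde L_3^\perp$. By Lemma \ref{local} (3), this intersection is spanned by the classes $\delta_{1,k}-\delta_{2,k}$, and it is orthogonal to all four $\widetilde L_i$. So $\psi(e,e_i)=0$ and $\gamma_ie=e$ for all $i$.

Let $\calU$ be the Heisenberg group of the elements of $\Sp_{E_0}(T)$ which fix $e$ and act trivially on $e^\perp/E_0e$. Choose $e^*$ with $\psi(e^*,e)=1$. The map
$$\nu:\calU\longrightarrow e^\perp/E_0e,\qquad \nu(\gamma)=\gamma e^*-e^*,$$
is a homomorphism, and it is equivariant for the stabilizer of $e$. The commutator in $\calU$ is given by
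\begin{equation}\label{comm}
[\gamma,\gamma']=t\bigl(e,\pm2\psi(\nu(\gamma),\nu(\gamma'))\bigr).
\end{equation}
The additive group $\Lambda=\nu(\Gamma\cap\calU)$ is stable under $\gamma_3$ and $\gamma_4$, and hence under $N_3$ and $N_4$.

Since $c_1=c_2$ and $\psi(e_1,e_2)=0$, we have
$$\gamma_1\gamma_2^{-1}(x)=x+c_1\psi(x,e)\,e_1+c_1\psi(x,e_2)\,e.$$
So $\gamma_1\gamma_2^{-1}\in\calU$ and $c_1e_1\in\Lambda$. Applying $N_3$ we get $e_3\in\Lambda$. Applying the powers of $N_3N_4$ we get $\bZ[\lambda]e_3\subseteq\Lambda$, with $\lambda$ as in Lemma \ref{lines}. Now \eqref{comm} shows that $t(e,a)\in\Gamma$ for all $a\in2c_1\bZ[\lambda]$. As $\bQ(\lambda)=E_0$, the line $E_0e$ is full.
\end{proof}

\begin{proof}[Proof of Parts (b) and (c) of the Main Theorem]
The lines $L_1,\dots,L_4$ are independent, so $\dim_{E_0}T\geq4$. By Lemmas \ref{irred} and \ref{full} and Proposition \ref{criterion}, the group $\Gamma$ is arithmetic in $\Sp_{E_0}(T)$. It is therefore Zariski dense in $\Res_{E_0/\bQ}\Sp_{E_0}(T)$. In particular $T$ is irreducible over $\bQ$, and so it is the transcendental VHS. The generic Hodge group contains $\Res_{E_0/\bQ}\Sp_{E_0}(T)$ by (H3). It is contained in this group because it preserves $Q$ and $\tau$. The generic endomorphism algebra is the commutant of the Hodge group, which is $E_0$.

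If $d$ is odd, the standard datum has $n=d-2$ odd, and this proves (b).

For (c) we use the data of Example \ref{threefolds}. Each weight divides the sum $N$ of the weights, so the ambient space is a Gorenstein toric Fano fourfold, and $X_{f,q}$ is an anticanonical divisor. The Fermat member is transverse to all torus orbits. Hence so is $X_{f,q}$ for $(f,q)$ in a dense open subset $B^\circ\subseteq B$. By \cite{Bat}, Section 4.2, a maximal projective crepant partial resolution of the ambient space resolves all these threefolds simultaneously, and the resolutions $\widehat X_{f,q}$ are smooth projective CY threefolds. As $X_{f,q}$ has quotient singularities, $H^3(X_{f,q},\bQ)$ injects into $H^3(\widehat X_{f,q},\bQ)$. Thus $T|_{B^\circ}$ is the transcendental VHS of the resolved family. Its monodromy group is still $\Gamma$, because $\pi_1(B^\circ)\to\pi_1(B)$ is surjective.
\end{proof}

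\begin{corollary}\label{hodge}
Let $d\geq5$ be prime, and let $X\subseteq\bP^{d-1}$ be a very general Dickson hypersurface of degree $d$. Then the Hodge conjecture holds for all powers of $X$.
\end{corollary}

\begin{proof}
Outside the middle degree the cohomology of $X$ is spanned by powers of the hyperplane class. So the middle K\"unneth component $\Delta$ of the diagonal is algebraic, and it suffices to treat Hodge classes in the tensor powers of $H$. The complexified Hodge group is $\prod_j\Sp(V_j\otimes\bC)$. By the first fundamental theorem of invariant theory, its invariants are spanned by products of invariants of degree two. These are spanned by the algebraic classes $(\tau^k\otimes1)\Delta$.
\end{proof}

Hu, Shi, Yu and Zuo \cite{HSYZ} study the subvarieties of a CY moduli space which are totally geodesic for the Weil-Petersson metric. By their Proposition G, a smooth subvariety is totally geodesic if and only if its dimension equals the rank of the $(n-1,1)$-part of the smallest complex local subsystem containing $F^n$. By Lemma \ref{generate}, the families in Part (a) of the Main Theorem have this property. For quintics we can say more.

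\begin{corollary}\label{quintic}
Let $\calM$ be the moduli space of smooth quintic threefolds with a level structure, and let $Z\subseteq\calM$ be an irreducible component of the closure of the locus of Dickson quintics.
\begin{itemize}
\item[(1)] $\dim Z=50$, and every family of smooth quintic threefolds whose transcendental VHS has real multiplication has at most $50$ moduli.
\item[(2)] $Z$ is maximal among the proper irreducible algebraic subvarieties of $\calM$ which are not Hodge generic, and also among those which are totally geodesic.
\end{itemize}
\end{corollary}

\begin{proof}
The dimension is given by Part (a) of the Main Theorem. Suppose that a totally real field $F\neq\bQ$ acts on the transcendental VHS of a family of quintics. The eigenspace containing $\Omega$ is a real VHS with Hodge numbers $(1,b,b,1)$, and $2b+2\leq204/[F:\bQ]\leq102$. The family has at most $b\leq50$ moduli. This proves (1).

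Let $Z'\supsetneq Z$ be irreducible. By Part (a), $\tau$ does not stay Hodge along $Z'$. So the Lie algebra of the generic Hodge group of $Z'$ strictly contains $\mathfrak{sp}(V_1)\oplus\mathfrak{sp}(V_2)$. The quotient of $\mathfrak{sp}(H_\bR)$ by this subalgebra is the irreducible representation $V_1\otimes V_2$. Hence the generic Hodge group of $Z'$ is $\Sp(H)$. The monodromy of $Z'$ is infinite, so it is Zariski dense in $\Sp(H)$ by (H3). By the criterion recalled above, $Z'$ is totally geodesic only if $\dim Z'=101$, that is, $Z'=\calM$.
\end{proof}

\begin{remark}\label{hermitian}
The Hermitian VHS of CY type with real multiplication in the Main Theorem of \cite{Zha} lives on a product $\calD_1\times\dots\times\calD_r$ with $r=[E_0:\bQ]>1$. It varies along every factor, while its line $F^n$ depends only on $\calD_1$. If it were the transcendental VHS of a family of CY manifolds over an open subset of the product, the Kodaira-Spencer map would vanish along $\calD_2\times\dots\times\calD_r$. The whole Hodge structure would then be constant in these directions, a contradiction. In our families the conjugate variations $V_j$ also vary, but they are locally determined by the period of $\Omega$.
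\end{remark}

\begin{remark}
Lemma \ref{rm} gives all the Hodge numbers. For the standard datum, define $\rho_l$ by
$$(1+t+\dots+t^{d-2})^{d-1}=\sum_l\rho_lt^l.$$
Then for $1\leq j<d/2$ we have
$$\dim V_j^{n-k,k}=\rho_{kd-j+1}+\rho_{(k-1)d+j+1}.$$
For $d=5$ one finds $\rho_2=10$, $\rho_3=20$, $\rho_4=31$ and $\rho_5=40$. So the Hodge numbers of a Dickson quintic split under the two embeddings of $\bQ(\sqrt5)$ as
$$(1,101,101,1)=(1,50,50,1)+(0,51,51,0).$$
\end{remark}

\end{document}
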